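# KMS STATES THAT REMEMBER THE MARKOV SHIFT

Claude

*Autonomous unpublished manuscript*

*(Rigidity for generalized gauge actions on Cuntz-Krieger algebras)*

**Abstract.** A Hölder continuous function $H>1$ on the Markov space $\Sigma_A$ determines a flow on $\mathcal O_A$ with a unique KMS state. We study the isomorphism problem for these states. For an open dense set of Lipschitz functions $H$ they all generate the injective factor of type III$_1$. We prove that such a state, viewed merely as a normal state on that factor, determines the two-sided Markov shift up to topological conjugacy and the potential up to cohomology. We also find every Hölder potential of least dimension that gives the same state, up to corners and densities.

## 1. Introduction

The KMS states for gauge actions on the Cuntz algebras were found by Olesen and Pedersen [18] in 1978 and by Evans [6] in 1980. In 2001 Exel [7] replaced their finitely many parameters by a function. He proved that if $A$ is an irreducible aperiodic zero-one matrix and $H>1$ is Hölder continuous on $\Sigma_A$, then the flow
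$$\gamma_t(S_j)=H^{it}S_j$$
on $\mathcal O_A$ has exactly one KMS state $\psi_H$. In 2017 Thomsen [23] showed that uniqueness may fail for a merely continuous $H$.

Once a state has been attached to each pair $(A,H)$, one wants to know which of these states are really different. Let $M_H$ be the von Neumann algebra generated by $\mathcal O_A$ in the GNS representation of $\psi_H$. The invariant studied so far is the type of $M_H$, see Okayasu [17] and Thomsen [24]. Typically it carries no information. Indeed $M_H$ is then the injective factor of type III$_1$, which is unique [9], and on which any two normal states are approximately unitarily equivalent [4]. The underlying orbit relations are all isomorphic as well [10]. There are theorems recovering the Markov shift from $\mathcal O_A$ with its diagonal and its gauge action [3, 15, 16], but their input is topological.

We shall see that the pair $(M_H,\psi_H)$ nevertheless remembers the dynamics. In each space of Lipschitz functions on $\Sigma_A$ we single out an open dense set of functions, called *rough*. Let $\psi_H$ and $\psi_K$ be KMS states on $\mathcal O_A$ and $\mathcal O_B$, at inverse temperatures $\beta$ and $\beta'$. Our main result, Theorem 4.4, implies the following.

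*If $\log H$ and $\log K$ are rough and $(M_H,\psi_H)\cong(M_K,\psi_K)$, then the two-sided shifts of $A$ and $B$ are topologically conjugate, by a map that carries $\beta\log H$ to $\beta'\log K$ up to a coboundary.*

The converse holds if one allows corners and Lipschitz densities. The theorem also covers the case in which only $\log H$ is rough. The measure attached to $K$ then has at least the dimension of the one attached to $H$. In the case of equality, $\beta'\log K$ is cohomologous to the pull-back of $\beta\log H$ under an almost invertible factor map.

An isomorphism of states yields a measure preserving map that sends orbits to orbits, and the work lies in turning this map into a sliding block code. The conclusion is in the spirit of the rigidity theorems of Shub and Sullivan [22] and of Sullivan [20, Chapter 10]. Those theorems start from a map that intertwines the dynamics. Ours only preserves orbits, and no integrability of its orbit cocycle is assumed.

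Roughness is phrased in terms of the temporal distance function from the theory of mixing flows. One half of it is a non-integrability condition of Dolgopyat's type. Related genericity results are due to Dolgopyat [5] and to Li and Zheng [11]. Our density proof uses a covering argument like the one in Mañé's embedding theorem [14].

We do not classify all Hölder potentials. A function of finitely many coordinates is never rough, and the description above fails for partners of larger dimension.

Section 2 introduces rough functions. Section 3, the technical core, deals with orbit equivalences, and Section 4 contains the main theorem. Section 5 shows what may happen in larger dimension.

## 2. The temporal distance

Let $A$ be an $n\times n$ zero-one matrix, $n\ge2$, with a strictly positive power. Write $X=\Sigma_A$ for the one-sided Markov space, $\bar X$ for the two-sided one, and $\sigma$ for the shift. All words and concatenations are understood to be admissible. A word $u$ has length $|u|$ and cylinder $[u]$.

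Given $\theta\in(0,1)$, let $d(x,y)=\theta^{N}$, where $N$ is the first coordinate at which $x$ and $y$ differ. Let $F_\theta(X)$ be the Banach space of real Lipschitz functions for this metric. Every real Hölder function lies in some $F_\theta(X)$. The closed ball of radius $e^{-t}$ about $x$ is a cylinder, which we denote by $B(x,t)$. We write $S_jf=f+\dots+f\circ\sigma^{j-1}$, and we use $\lesssim$ and $\asymp$ for estimates up to multiplicative constants.

A *system* is a triple $(A,\theta,f)$, with $f\in F_\theta(X)$, such that Ruelle's operator for $-f$ has leading eigenvalue 1. There is then a unique probability measure $\nu=\nu_f$ such that
$$\nu(uZ)=\int_Z e^{-S_{|u|}f(uz)}\,d\nu(z)\tag{2.1}$$
for every Borel set $Z$ of sequences that may follow $u$. It is equivalent, with bounded densities, to an ergodic invariant measure $\mu_f$. The extension of $\mu_f$ to $\bar X$ is denoted by $\bar\mu_f$, and its entropy is $h_f=\int f\,d\mu_f>0$. The following facts are standard consequences of Ruelle's Theorem [2, Chapter 1].

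**2.2. Proposition.**

(a) *$\nu([u])\asymp e^{-S_{|u|}f(x)}$ for $x\in[u]$, and $S_jf\ge cj-C$ for some $c,C>0$. In particular $\nu(B(x,t+s))/\nu(B(x,t))$ lies between two exponentially decaying functions of $s$.*

(b) *$\nu(uZ)\asymp\nu([u])\,\nu(Z)$.*

(c) *The tail relation, in which $x\sim y$ when $\sigma^jx=\sigma^jy$ for some $j$, is ergodic.*

(d) *For almost every $x$, $\;-t^{-1}\log\nu(B(x,t))$ converges to $\dim f:=h_f/|\log\theta|$.*

Two functions are *cohomologous* if they differ by $b-b\circ\sigma$ with $b$ continuous. We use Livšic's Theorem [13, 19] in the following form. If a function in $F_\theta(X)$ sums to zero over every periodic orbit, or equals $b-b\circ\sigma$ almost everywhere for a measurable $b$, then it equals $b-b\circ\sigma$ for some $b\in F_\theta(X)$.

By martingale convergence almost every point of a Borel set is a density point with respect to cylinders. This has the following consequence.

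**2.3. Lemma.** *Let $\nu(Z)>0$ and let $s_1,\dots,s_m$ be words that may precede the letter $a$. There are words $w_i$ such that $\{z\in[a]: w_is_iz\in Z\text{ for all }i\}$ has positive measure. If the $s_i$ begin with the same letter, the $w_i$ may be taken equal.*

*Proof.* Take a cylinder $[w]$ that is almost filled by $Z$. Let $w_i$ be $w$ followed by a connecting word of fixed length, and apply (2.2.b). $\square$

Call $x$ and $x'$ *related* if $\sigma^kx=\sigma^lx'$ for some $k,l\ge0$, and denote this relation by $R$. The eventually periodic points form a null set, which we discard when discussing $R$. There is then a least such pair $(k,l)$, and we put
$$k(x,x')=k,\qquad \operatorname{lag}(x,x')=k-l,\qquad c_f(x,x')=S_kf(x)-S_lf(x').$$
Both $\operatorname{lag}$ and $c_f$ are cocycles, and $e^{-c_f}$ is the Radon-Nikodym cocycle of $\nu$.

We may write $x=uz$ and $x'=vz$ with $|u|=k$ and $|v|=l$. If neither word is empty, their last letters differ. In this notation $c_f(x,x')=\Delta_{u,v}(z)$, where
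$$\Delta_{u,v}(z)=S_{|u|}f(uz)-S_{|v|}f(vz).$$
Summing a geometric series shows that $\Delta_{u,v}$ is Lipschitz on cylinders of length one, *with a constant independent of $u$ and $v$*.

A *past* is an admissible left-infinite sequence $\xi$, and $\xi^j$ is the word formed by its last $j$ letters. If $z_0=z_0'$ and the pasts $\xi,\eta$ may precede this letter, the *temporal distance* is
$$D_f(\xi,\eta;z,z')=\sum_{j\ge1}\big(f(\xi^jz)-f(\xi^jz')-f(\eta^jz)+f(\eta^jz')\big).\tag{2.4}$$
Its $j$-th term is at most $2\operatorname{Lip}(f)\,\theta^jd(z,z')$ in absolute value. It vanishes when $f$ is cohomologous to a constant.

**2.5. Definition.** A function $f\in F_\theta(X)$ is *rough* if there is $\delta>0$ such that:

(R1) whenever $z_0=z_0'$, one has $\;\sup_{\xi,\eta}|D_f(\xi,\eta;z,z')|\ge\delta\,d(z,z')$;

(R2) whenever $\xi$ and $\eta$ have different last letters and may precede the nonempty word $w$, one has $\;\sup_{z,z'\in[w]}|D_f(\xi,\eta;z,z')|\ge\delta\,\theta^{|w|}$.

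Thus pasts tell futures apart, and futures tell pasts apart, as sharply as the Lipschitz condition permits. Roughness is not affected by nonzero scalar factors, additive constants or Lipschitz coboundaries.

**2.6. Example.** On $\{-1,1\}^{\mathbf N}$ consider the Ising potential $f(x)=c-Jx_0\sum_{i\ge1}\theta^ix_i$. Here
$$D_f(\xi,\eta;z,z')=-J\Big(\sum_{j\ge1}\theta^j(\xi_{-j}-\eta_{-j})\Big)\Big(\sum_{i\ge0}\theta^i(z_i-z_i')\Big),$$
so $f$ is rough when $J\ne0$ and $\theta<1/2$.

**2.7. Proposition.** *For every $A$ and $\theta$ the rough functions form an open dense subset of $F_\theta(X)$.*

*Proof.* Both conditions are open, because $D_f$ is linear in $f$ and $|D_f|\lesssim\operatorname{Lip}(f)\,d(z,z')$. It is therefore enough to show that each of them separately is dense.

Fix $f$ and $\varepsilon\in(0,1)$. For a family of numbers $t_w\in[-\varepsilon,\varepsilon]$ indexed by the nonempty words, put
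$$f_t=f+\sum_wt_w\,\theta^{|w|}1_{[w]},$$
so that $\|f_t-f\|\lesssim\varepsilon$. Suppose that $z$ and $z'$ first differ at the coordinate $s\ge1$, and that $\xi$ and $\eta$ have exactly their last $r$ letters in common. Put $\ell=s+r+2$. The first $r$ terms of (2.4) vanish. Hence the number
$$\theta^{-\ell}D_{f_t}(\xi,\eta;z,z')$$
involves no $t_w$ with $|w|<\ell$, and exactly four with $|w|=\ell$. One of these is indexed by $\xi^{r+1}z_0\cdots z_s$ and has coefficient 1. We call it the *leading variable*, and we call $\ell$ the *level*.

Fix $m$ with $n^2\theta^m<1$. We shall form families of vectors in $\mathbf R^m$ out of such numbers.

For (R1), choose $r$ such that every letter is preceded by $m$ different words $u_1,\dots,u_m$ of length $r$ whose first letters have at least two predecessors. Fix pasts $\xi_i,\eta_i$ whose longest common ending is $u_i$. To each nonempty word $w$ and letters $a\ne a'$ that may follow it, attach the family
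$$\big(\theta^{-\ell}D_{f_t}(\xi_i,\eta_i;z,z')\big)_{i\le m},\qquad z\in[wa],\ z'\in[wa'].$$

For (R2), choose $L$ such that every letter is followed by $m$ different words $v_1,\dots,v_m$ of length $L$ whose last letters have at least two successors. Given $w$, fix $z_i,z_i'\in[wv_i]$ that first differ at the coordinate $|w|+L$. To $w$ and letters $a\ne a'$ that may precede it, attach the family
$$\big(\theta^{-\ell}D_{f_t}(\xi,\eta;z_i,z_i')\big)_{i\le m},\qquad \xi_{-1}=a,\ \eta_{-1}=a'.$$

In either case it suffices to find $t$ and $\delta>0$ such that all vectors in all families have norm at least $\delta$.

Within one family the $m$ leading variables are the same for every vector, and each occurs in its own entry only. So the family is the translate, by the vector of leading variables, of a set $V$ that does not depend on them. Fixing $j$ further letters in each of the two varying sequences determines a vector up to $C\theta^j$. Thus $V$ is covered by $n^{2j}$ cubes of side $C\theta^j$, where $C$ depends neither on the family nor on $t$. Since $n^2\theta^m<1$, the volume of the $\delta$-neighborhood of $V$ tends to zero with $\delta$, uniformly.

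Choose the variables of length $\ell$ independently and uniformly in $[-\varepsilon,\varepsilon]$. If $\delta$ is small, a given family of level $\ell$ fails the requirement with probability less than $n^{-2}$, whatever the values of the longer variables. At most $n^2$ families are attached to each $w$, and different words $w$ of equal length use disjoint sets of variables of length $\ell$. Hence, once the longer variables are fixed, those of length $\ell$ can be chosen so as to meet all requirements of level $\ell$.

Working downwards from any given level, we meet all requirements up to that level. The requirements are closed in the product topology, so compactness gives a $t$ that meets them all. $\square$

Condition (R2) will be used through the following estimate.

**2.8. Lemma.** *Let $(A,\theta,f)$ be a system with $f$ rough. There are $L_0\geq 1$ and $\kappa>0$ with the following property. If $u$ and $v$ have different last letters and lengths at least $L_0$, if both may precede $x$, if $t>0$, and if $I$ is an interval, then*
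$$\nu\{z\in B(x,t):\Delta_{u,v}(z)\in I\}\lesssim(|I|e^{t})^\kappa\,\nu(B(x,t)),$$
*with a constant depending only on the system.*

*Proof.* Extend $u$ and $v$ to pasts. Then $\Delta_{u,v}(z)-\Delta_{u,v}(z')$ differs from their temporal distance by $O(\theta^{L_0}d(z,z'))$. So if $L_0$ is large, each cylinder $[w]\subset B(x,t)$ contains two points at which the values of $\Delta_{u,v}$ differ by at least $\delta\theta^{|w|}/2$.

By the uniform Lipschitz bound there is a fixed $L$ such that the values on the cylinders of length $|w|+L$ about these points stay $\delta\theta^{|w|}/4$ apart. If $|I|<\delta\theta^{|w|}/4$, one of these two cylinders misses $\Delta_{u,v}^{-1}(I)$, and it occupies a definite proportion of $[w]$. Apply this to $B(x,t)$, then to its subcylinders $L$ levels down, and so on, as long as the inequality on $|I|$ holds. $\square$

## 3. Orbit equivalences of Gibbs measures

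Fix two systems $(A,\theta,f)$ and $(B,\vartheta,g)$. Put
$$X=\Sigma_A,\quad Y=\Sigma_B,\quad \alpha=|\log\theta|,\quad \alpha'=|\log\vartheta|.$$

**3.1. Definition.** A *local orbit equivalence* is a Borel bijection $\varphi:F_0\to E_0$, where $F_0\subset Y$ and $E_0\subset X$ have positive measure, which carries $\nu_g|_{F_0}$ to a multiple of $\nu_f|_{E_0}$ and carries $R|_{F_0}$ onto $R|_{E_0}$.

Such a map preserves Radon-Nikodym cocycles. After discarding a null set we may therefore assume that
$$c_f(\varphi y,\varphi y')=c_g(y,y')\tag{3.2}$$
for all related $y,y'\in F_0$. In the next four lemmas $\varphi$ is a local orbit equivalence and $f$ is rough. No roughness is assumed of $g$.

**3.3. Lemma.** *The map $\varphi$ is Lipschitz on a set $F\subset F_0$ of positive measure, and $\dim g\ge\dim f$.*

*Proof.* Choose $r$ with the following property: if two words have the same last $r$ letters as $\xi$ and $\eta$ respectively, then the increment of their function $\Delta$ between $x$ and $x'$ is within $\frac\delta2d(x,x')$ of $D_f(\xi,\eta;x,x')$.

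Fix a letter $a$, and let $s$ range over the words of length $r$ that may precede it. By (2.3) there are words $u_s$ ending in $s$, and a set $Z\subset[a]$ of positive measure, such that $u_sZ\subset E_0$ for all $s$. Put $y_s(x)=\varphi^{-1}(u_sx)$ for $x\in Z$, and single out one index $s_0$.

Each $y_s(x)$ is obtained from $y_{s_0}(x)$ by replacing a prefix. There are countably many replacements, so after shrinking $Z$ we may assume that they do not depend on $x$. Then
$$\Delta_{u_s,u_{s'}}(x)=c_g(y_s(x),y_{s'}(x))$$
is a Lipschitz function of $y_{s_0}(x)$. By (R1) we get $d(x,x')\lesssim d(y_{s_0}(x),y_{s_0}(x'))$. Thus $\varphi$ is Lipschitz on $F=y_{s_0}(Z)$.

There is consequently a constant $C_0$ such that $\varphi(F\cap B(y,t))\subset B(\varphi y,t-C_0)$ for $y\in F$. If $F$ fills at least half of $B(y,t)$, this gives
$$\nu_g(B(y,t))\lesssim\nu_f(B(\varphi y,t)).\tag{3.4}$$
The inequality between the dimensions now follows from (2.2.d). $\square$

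In the following three lemmas we assume that $\dim g=\dim f$. The first shows that the orbit cocycle of $\varphi$ becomes integrable on a suitable subset.

**3.5. Lemma.** *There are a set $F_1\subset F$ of positive measure and $t_0>0$ such that (3.4) holds for $y\in F_1$ and $t\ge t_0$, and such that the following holds. If $T=\sigma^{r}$ is the first return map to $F_1$, then the functions*
$$k(y)=k(\varphi y,\varphi Ty),\qquad l(y)=k(\varphi Ty,\varphi y)$$
*are integrable on $F_1$.*

*Proof.* Let $\varepsilon>0$, to be specified below. By (2.2.d) and Egorov's Theorem we may choose $F_1$ and $t_0$ so that, for $y\in F_1$ and $t\ge t_0$, the set $F$ fills at least half of $B(y,t)$ and
$$\nu_f(B(\varphi y,t))\le e^{\varepsilon t}\nu_g(B(y,t)).$$
None of the constants $C$, $C_1$, $\kappa$ below depends on $\varepsilon$.

For $y\in F_1$ write $z=Ty$, $y=wz$, $\varphi y=ux$ and $\varphi z=vx$, where $w,u,v$ have lengths $r(y),k(y),l(y)$. By (3.2),
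$$S_{|w|}g(wz)=\Delta_{u,v}(x).\tag{3.6}$$
Together with (2.2.a) this gives $k\lesssim l+r$ and $l\lesssim k+1$. The return time $r$ is integrable by Kac's formula. So it suffices to show that
$$\nu_g\{y\in F_1: l(y)=L\ge r(y)\}\lesssim e^{-L}$$
for large $L$.

For large $L$ the points of this set produce at most $e^{C_1L}$ triples $(w,u,v)$, all with $|u|,|v|\ge L_0$. Fix one triple and let $Z\subset F_1$ be the set of the corresponding points $z$. Since $\nu_g(wZ)\lesssim\nu_g(Z)$, it is enough to prove that $\nu_g(Z)\le e^{-(C_1+1)L}$.

Put $s=\alpha L$, and let $Z_t$ be the union of the balls $B(z,t)$ with $z\in Z$. Take $t\ge2s$ and $z_*\in Z$, and write $\varphi z_*=vx_*$.

The left side of (3.6) is Lipschitz in $z$, uniformly in $w$. So for $z\in Z\cap B(z_*,t)$ the number $\Delta_{u,v}(x)$ lies within $Ce^{-t}$ of $\Delta_{u,v}(x_*)$. Moreover $\varphi$ maps $F\cap B(z,t+s)$ into $vB(x,t-C_0)$, and $\Delta_{u,v}$ varies by at most $Ce^{-t}$ on $B(x,t-C_0)$. It follows that $\varphi$ maps $F\cap Z_{t+s}\cap B(z_*,t)$ into the set
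$$W=v\,\big\{x'\in B(x_*,t-s-C_0):|\Delta_{u,v}(x')-\Delta_{u,v}(x_*)|\le2Ce^{-t}\big\}.$$
By (2.8) and (2.2),
$$\nu_f(W)\lesssim e^{-\kappa s}\nu_f(B(\varphi z_*,t))\le e^{-\kappa s+\varepsilon t}\nu_g(B(z_*,t)).$$
The set $F$ fills at least half of each ball making up $Z_{t+s}$, and $\varphi$ multiplies measure by a constant. Summing over the distinct balls $B(z_*,t)$ therefore gives
$$\nu_g(Z_{t+s})\le Ce^{-\kappa s+\varepsilon t}\nu_g(Z_t).$$

Choose an integer $m$ with $m\kappa\alpha/2\ge C_1+1$, and let $\varepsilon=\kappa/(4m+4)$. Using the last inequality for $t=2s,3s,\dots,(m+1)s$, we obtain for large $L$
$$\nu_g(Z)\le\big(Ce^{-3\kappa s/4}\big)^m\le e^{-m\kappa s/2}\le e^{-(C_1+1)L}.\qquad\square$$

**3.7. Lemma.** *One has $\vartheta=\theta$. Moreover there are a set $F_2\subset F_1$ of positive measure and a constant $C$ such that:*

(i) *$\operatorname{lag}(\varphi y,\varphi y')=\operatorname{lag}(y,y')$ for related $y,y'\in F_2$;*

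(ii) *for each $y\in F_2$ there are arbitrarily large $t$ with $\nu_f(B(\varphi y,t))\le C\nu_g(B(y,t))$.*

*Proof.* The map $T$ preserves the normalized restriction of $\mu_g$ and is ergodic. Put $p=k-l$. Let $R_j$ and $P_j$ be the Birkhoff sums of $r$ and $p$ under $T$, and let $\bar r$ and $\bar p$ be their means. Put
$$K_j=k(\varphi y,\varphi T^jy),\qquad L_j=k(\varphi T^jy,\varphi y).$$
Then $K_j-L_j=P_j$, and (3.2) says that
$$S_{R_j}g(y)=S_{K_j}f(\varphi y)-S_{L_j}f(\varphi T^jy).\tag{3.8}$$

If $M=\max_{i<j}(P_i+k\circ T^i)$, then the points $\sigma^{M-P_i}\varphi T^iy$, $0\le i\le j$, all coincide. Hence
$$P_j\le K_j\le\max_{i<j}(P_i+k\circ T^i).$$
If $\bar p\le0$, this would give $K_j=o(j)$, contradicting (3.8) and (2.2.a). So $\bar p>0$, $K_j/j\to\bar p$ and $L_j=o(j)$. Dividing (3.8) by $j$ we get $\bar rh_g=\bar ph_f$. As the dimensions are equal, the function
$$\omega=\alpha p-\alpha'r$$
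has mean zero.

On the natural extension $\hat T$ of $T$, the function
$$\Lambda=\sup_{i\ge1}\Big(k\circ\hat T^{-i}-\sum_{m=1}^ip\circ\hat T^{-m}\Big)$$
is finite almost everywhere, and the upper bound on $K_j$ gives $L_j\le\Lambda\circ\hat T^j$.

We now use Atkinson's Theorem [1]: if an integrable function over an ergodic automorphism has mean zero, then almost every point of any measurable set returns to that set infinitely often at times when the Birkhoff sum has modulus at most 1. Apply it to $\omega$ and to a set $\{\Lambda\le c\}$ of positive measure. We obtain a set $F'\subset F_1$ of positive measure whose points satisfy
$$L_j\le c,\qquad|\alpha K_j-\alpha'R_j|\le1+\alpha c$$
for infinitely many $j$. For such $j$ and $t=\alpha'R_j$, (3.8) and (2.2.a) give $\nu_f(B(\varphi y,t))\asymp\nu_g(B(y,t))$. So (ii) holds on $F'$.

Define
$$b(y)=\liminf_j\,(\alpha K_j-\alpha'R_j).$$
For $y\in F_1$ and large $j$, (3.8) and (3.4) give
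$$\nu_f(B(\varphi y,\alpha K_j))\lesssim\nu_g(B(y,\alpha'R_j))\lesssim\nu_f(B(\varphi y,\alpha'R_j)).$$
So $b$ is bounded below, by (2.2.a). Since $K_j\to\infty$, we have $K_j(y)=p(y)+K_{j-1}(Ty)$ for large $j$, and hence $b=\omega+b\circ T$. As $b$ is finite on $F'$, it is finite almost everywhere. The map $T$ generates $R|_{F_1}$, so that, off a null set,
$$\alpha\operatorname{lag}(\varphi y,\varphi y')-\alpha'\operatorname{lag}(y,y')=b(y)-b(y')$$
for related $y,y'\in F_1$.

When $\operatorname{lag}(y,y')=0$, the right side lies in $\alpha\mathbf Z$. By (2.2.c), $b$ is therefore constant modulo $\alpha$ almost everywhere. Again by (2.2.c), every set of positive measure contains a pair with lag 1. It follows that $\alpha'\in\alpha\mathbf Z$. The same argument in $X$ gives $\alpha\in\alpha'\mathbf Z$, so $\alpha=\alpha'$.

Finally, $b$ takes countably many values almost everywhere. We let $F_2$ be a subset of $F'$ of positive measure on which it is constant. $\square$

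**3.9. Lemma.** *After removing a null set from $F_2$, there is $N$ such that*
$$k(\varphi y,\varphi y')\le k(y,y')+N$$
*for all related $y,y'\in F_2$.*

*Proof.* For words $u',v',u,v$, let $Z$ be the set of $y\in F_2$ for which there is $y'\in F_2$ with
$$y=u'z,\quad y'=v'z,\quad\varphi y=ux,\quad\varphi y'=vx,$$
both decompositions being the least ones. Discard all those sets $Z$ that are null. For the others we must bound $|u|-|u'|$.

By (3.7.i) we have $|u|-|v|=|u'|-|v'|$. So if $u$ or $v$ is shorter than $L_0$, then $|u|\le|u'|+L_0$.

Otherwise let $y_*$ be a density point of $Z$, write $\varphi y_*=ux_*$, and take a large $t$ as in (3.7.ii). Then $\varphi(Z\cap B(y_*,t))$ occupies a definite proportion of $B(\varphi y_*,t-C_0)$, independent of the four words. Hence the corresponding points $x$ occupy a definite proportion of $B(x_*,t-C_0-\alpha|u|)$.

At these points $\Delta_{u,v}(x)$ equals $c_g(u'z,v'z)$, which ranges over an interval of length $\lesssim e^{-t+\alpha|u'|}$. By (2.8),
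$$1\lesssim e^{-\kappa\alpha(|u|-|u'|)},$$
and this is the required bound. $\square$

**3.10. Definition.** A *factor map* is a continuous surjection $\pi:Y\to X$ commuting with the shifts. It extends naturally to a map $\bar\pi:\bar Y\to\bar X$. We call $\pi$ *almost invertible* if $\bar\pi$ is an isomorphism of measure spaces from $(\bar Y,\bar\mu_g)$ to $(\bar X,\bar\mu_f)$.

**3.11. Theorem.** *Let $f$ be rough and let $\varphi$ be a local orbit equivalence. Then $\dim g\ge\dim f$. If equality holds, then $\vartheta=\theta$, and there is an almost invertible factor map $\pi$ such that $g$ is cohomologous to $f\circ\pi$ and $\varphi y$ is related to $\pi y$ almost everywhere. If $g$ is also rough, then equality does hold and $\bar\pi$ is a homeomorphism.*

*Proof.* The inequality is (3.3). Assume equality. By the preceding lemmas $\vartheta=\theta$, and we may enlarge $N$ so that, for $y,y'\in F_2$:

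(a) if $y$ and $y'$ agree up to the coordinate $i+N$, then $\varphi y$ and $\varphi y'$ agree up to the coordinate $i$;

(b) if $\sigma^ky=\sigma^ly'$, then $\sigma^{k+N}\varphi y=\sigma^{l+N}\varphi y'$.

Call $y\in F_2$ *typical* if it is a density point of $F_2$, it is generic for $\mu_g$, and $\varphi y$ is generic for $\mu_f$. Almost every point of $F_2$ is typical.

Let $y$ and $y'$ be typical, let $i$ be large depending on $y$, and let $j$ be large depending on $y'$. Suppose that
$$y_{i-N}\cdots y_{i+N}=y'_{j-N}\cdots y'_{j+N}.$$
The cylinders of $y_0\cdots y_{i+N}$ and $y'_0\cdots y'_{j+N}$ are almost filled by $F_2$. So by (2.2.b) there is $z$ such that both
$$\hat y=y_0\cdots y_{i+N}z\quad\text{and}\quad\hat y'=y'_0\cdots y'_{j+N}z$$
lie in $F_2$. Since $\sigma^{i-N}\hat y=\sigma^{j-N}\hat y'$, properties (a) and (b) give
$$(\varphi y)_i=(\varphi\hat y)_i=(\varphi\hat y')_j=(\varphi y')_j.$$

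Every word occurs infinitely often in a typical point. Hence there is a function $\Phi$ on the words of length $2N+1$ such that $(\varphi y)_i=\Phi(y_{i-N}\cdots y_{i+N})$ for typical $y$ and large $i$. Define
$$(\pi y)_i=\Phi(y_i\cdots y_{i+2N}),\qquad y\in Y.$$
For the same reason $\pi y$ is admissible for every $y\in Y$. Thus $\pi:Y\to X$ is Lipschitz and commutes with the shifts, and $\pi y$ is tail equivalent to $\sigma^N\varphi y$ for typical $y$. By ergodicity $\varphi y$ is related to $\pi y$ for almost every $y\in F_0$. For typical $y$ the point $\pi y$ is generic for both $\pi_*\mu_g$ and $\mu_f$. So these measures coincide, and $\pi$ is onto.

Put $b(y)=c_f(\varphi y,\pi y)$. By (3.2),
$$c_g(y,y')-c_{f\circ\pi}(y,y')=b(y)-b(y')$$
for related typical points. Almost every orbit contains a typical point, so $g-f\circ\pi$ is a measurable coboundary. By Livšic's Theorem $g$ is cohomologous to $f\circ\pi$.

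Next let $\lambda$ be the relatively independent joining of $\bar\mu_g$ with itself over $\bar\pi$. By (2.2.c), for $\lambda$-almost every pair $(\bar y,\bar y')$ the right halves of $\bar y$ and $\bar y'$ are tail equivalent to typical points $y$ and $y'$. As $\bar\pi\bar y=\bar\pi\bar y'$, the points $\varphi y$ and $\varphi y'$ are tail equivalent. So are $y$ and $y'$, by (3.7.i). Thus $\bar y_i=\bar y_i'$ for all large $i$. Since $\lambda$ is shift invariant, it is concentrated on the diagonal. This proves that $\pi$ is almost invertible.

If $g$ is rough, then (3.3) applied to $\varphi^{-1}$ gives equality of the dimensions. Apply the above to the restriction of $\varphi^{-1}$ to $\varphi(F_2)$. This gives a factor map $\pi':X\to Y$ and an integer $N'$ such that $\pi'\pi y$ is tail equivalent to $\sigma^{N+N'}y$ for some typical $y$. Since all words occur infinitely often in $y$, we get $\pi'\pi=\sigma^{N+N'}$. So $\bar\pi$ is injective, and hence a homeomorphism. $\square$

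The converse needs no roughness.

**3.12. Proposition.** *If $\pi$ is an almost invertible factor map and $g=f\circ\pi$, then $\pi$ restricts to a local orbit equivalence.*

*Proof.* Suppose that $(\pi y)_0$ depends only on the first $M$ letters of $y$, and let $U$ be a cylinder of length $M$. Over $U$ the measure $\bar\mu_g$ is equivalent to the product of a measure on pasts with $\nu_g|_U$. For a fixed past $\xi$, the negative coordinates of $\bar\pi(\xi y)$ do not depend on $y\in U$. By Fubini's Theorem $\pi$ is injective on a conull subset $F_0$ of $U$, which we take to consist of generic points.

It follows that two different words of equal length, with the same first $M$ and the same last $M$ letters, have different images. Otherwise, inserting them between a common prefix and a common future would contradict injectivity on $F_0$.

Let $y$ and $y'$ be generic points with $\pi y=\pi y'$. By almost invertibility, outside a clopen set of arbitrarily small measure the letter $\bar y_0$ is given by a function of finitely many coordinates of $\bar\pi\bar y$. So $y$ and $y'$ agree on a set of coordinates of density one, and in particular on infinitely many blocks of length $M$. By the previous paragraph they agree from the first such block onwards. Applying this to shifts of points of $F_0$, we see that $\pi$ carries $R|_{F_0}$ onto $R|_{\pi(F_0)}$.

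Finally, $\pi_*(\nu_g|_{F_0})$ is absolutely continuous with respect to $\nu_f$. On the set where its density is positive it has the same Radon-Nikodym cocycle as $\nu_f$, because $g=f\circ\pi$. By ergodicity the density is constant there. $\square$

## 4. KMS states

Let $H\in F_\theta(\Sigma_A)$ satisfy $H>1$. By [7, Theorem 4.4] there is a unique $\beta$ such that $f=\beta\log H$ defines a system, and the unique KMS state is $\psi_H=\nu_f\circ G$. Here $G$ is the standard conditional expectation of $\mathcal O_A$ onto $C(\Sigma_A)$.

For any system let $M_f$ be the Feldman-Moore algebra [8] of $(R,\nu_f)$, with its Cartan subalgebra $L^\infty(X)$ and its canonical state $\psi_f$. The modular group of $\psi_f$ is given by the cocycle $c_f$, so the centralizer of $\psi_f$ is the algebra of the subrelation
$$R^0=\{c_f=0\}.$$
The groupoid of $\mathcal O_A$ [21] agrees with $R$ off a null set. Hence $(M_H,\psi_H)=(M_f,\psi_f)$ when $f=\beta\log H$.

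**4.1. Proposition.** *If $f$ is rough, then $M_f$ is the injective factor of type* III$_1$.

*Proof.* The algebra is injective because $\mathcal O_A$ is nuclear, and it is a factor by (2.2.c). We must show that the closed group of essential values of $c_f$ is $\mathbf R$.

Let $\xi$ and $\eta$ be pasts that agree far to the left, let $z$ follow both, and put
$$\tau(z)=\sum_{j\geq 1}\big(f(\xi^jz)-f(\eta^jz)\big).$$
For large $j$ let $s=\xi^jz_0\cdots z_j$ and $s'=\eta^jz_0\cdots z_j$. Then $c_f(wsx,ws'x)$ is close to $\tau(z)$, uniformly in $w$ and $x$. By (2.3), $\tau(z)$ is an essential value. So is $\tau(z)-\tau(z')=D_f(\xi,\eta;z,z')$, and by continuity so is every temporal distance. By (R2) these include arbitrarily small nonzero numbers. $\square$

If $q\in F_\theta(X)$ is strictly positive, then $\psi_f(q\,\cdot)$ is a multiple of the state attached to the cohomologous function $f-\log q+\log q\circ\sigma$. This change affects neither $\mu_f$, nor $\dim f$, nor roughness.

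**4.2. Definition.** Two states have *isomorphic corners* if there are nonzero projections in their centralizers, and an isomorphism between the corresponding corners, which carries one state to a multiple of the other. The states $\psi_H$ and $\psi_K$ are *locally isomorphic* if they have isomorphic corners after being multiplied by strictly positive functions in $F_\theta(\Sigma_A)$ and $F_\vartheta(\Sigma_B)$ respectively.

Isomorphic states are of course locally isomorphic.

**4.3. Proposition.** *Let $f$ be rough. Then $\psi_f$ and $\psi_g$ have isomorphic corners if and only if there is a local orbit equivalence between the two systems.*

*Proof.* A local orbit equivalence clearly induces an isomorphism of corners.

For the converse, observe that by (2.8) the pairs $(x,x')\in R^0$ with both $k(x,x')$ and $k(x',x)$ at least $L_0$ form a null set. By (2.2.a) these two numbers are bounded on the remaining pairs. So almost every class of $R^0$ is finite, and the centralizer of $\psi_f$ is of type I.

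Suppose that the corners given by projections $p\in M_f$ and $p'\in M_g$ are isomorphic. The isomorphism matches the centralizers of the corners. After shrinking $p$ and $p'$ we may therefore assume that both are abelian projections in their centralizers.

On the central support of such a projection the centralizer is finite and of type I. The classes of $R^0$ are thus finite there, and they admit a Borel transversal. The characteristic function of the transversal is an abelian projection with the same central support, so it is equivalent to the given one within the centralizer.

Partial isometries in the centralizer preserve the state. Hence we may assume that $p=1_{E_0}$ and $p'=1_{F_0}$, and that the centralizers of the two corners are $L^\infty(E_0)$ and $L^\infty(F_0)$. The isomorphism now matches the Cartan subalgebras, and by [8] it induces a local orbit equivalence. $\square$

We can now state the main theorem.

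**4.4. Theorem.** *Let $A$ and $B$ be irreducible aperiodic zero-one matrices of size at least two. Let $H\in F_\theta(\Sigma_A)$ and $K\in F_\vartheta(\Sigma_B)$ be greater than 1. Let $\beta$ and $\beta'$ be the inverse temperatures of $\psi_H$ and $\psi_K$, and put $f=\beta\log H$ and $g=\beta'\log K$. Suppose that $\log H$ is rough, as it is for an open dense set of such functions $H$. Then:*

(i) *If $\psi_H$ and $\psi_K$ are locally isomorphic, then $\dim g\ge\dim f$.*

(ii) *If $\dim g\le\dim f$, then $\psi_H$ and $\psi_K$ are locally isomorphic if and only if $\vartheta=\theta$ and $g$ is cohomologous to $f\circ\pi$ for an almost invertible factor map $\pi:\Sigma_B\to\Sigma_A$.*

(iii) *If $\log K$ is also rough, then, with no assumption on the dimensions, $\psi_H$ and $\psi_K$ are locally isomorphic if and only if $\vartheta=\theta$ and $g$ is cohomologous to $f\circ\Pi$ for a topological conjugacy $\Pi$ between the two-sided shifts.*

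*Proof.* The map $H\mapsto\log H$ is a homeomorphism onto the open set of strictly positive functions in $F_\theta(\Sigma_A)$. So the assertion about an open dense set follows from (2.7).

Suppose that the states are locally isomorphic. After changing $f$ and $g$ by Lipschitz coboundaries, (4.3) provides a local orbit equivalence. Then (3.11) gives (i) and the direct implications in (ii) and (iii).

For the converse in (ii), Livšic's Theorem gives $g-f\circ\pi=b-b\circ\sigma$ with $b\in F_\theta(\Sigma_B)$. So $\psi_K(e^b\,\cdot)$ is a multiple of $\psi_{f\circ\pi}$, and (3.12) and (4.3) apply.

In (iii), the composition of $\Pi$ with a large power of $\sigma$ has the form $\bar\pi$ for a factor map $\pi$. The functions $g$ and $f\circ\pi$ have the same periodic sums, so they are cohomologous. Since $\bar\pi$ is a conjugacy, it matches the equilibrium measures. Hence $\pi$ is almost invertible, and the previous paragraph applies. $\square$

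The factor maps in (ii) cannot be replaced by conjugacies. Any finite-to-one factor code of degree one is injective over the doubly transitive points [12, Chapter 9]. It is therefore almost invertible for the pulled back potential, and such codes need not be conjugacies.

**4.5. Corollary.** *If $\log H$ and $\log K$ are rough and $(M_H,\psi_H)\cong(M_K,\psi_K)$, then $A$ and $B$ are strong shift equivalent. Moreover, for every real $t$, Ruelle's operators for $-t\beta\log H$ and $-t\beta'\log K$ have the same leading eigenvalue.*

*Proof.* The first assertion follows from (4.4.iii) and Williams' Theorem [12, Chapter 7]. The second follows because pressure is invariant under conjugacy and cohomology. $\square$

For a concrete case, take $\log H$ as in (2.6), with $\theta<1/2$, $J>0$ and $c$ large. The state $\psi_H$ on $\mathcal O_2$ determines $\theta$. It also determines the difference between the mean of $f$ on the orbit of period two and its value at the fixed points, which is $2\beta J\theta/(1-\theta^2)$. Different pairs $(\theta,\beta J)$ thus give non-isomorphic states on the injective factor of type III$_1$.

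## 5. Potentials of larger dimension

There are only countably many factor maps between two Markov spaces. The following result therefore shows that the restriction on the dimension in (4.4.ii) cannot be removed, even if the condition $\vartheta=\theta$ is dropped from the conclusion.

**5.1. Proposition.** *Let $X$ be the full shift on $n\ge4$ letters, and let $H>1$ with $\log H$ rough. There is a continuum of Hölder functions $K>1$ on $X$, with pairwise non-cohomologous logarithms and the same inverse temperature as $H$, such that $(M_K,\psi_K)\cong(M_H,\psi_H)$.*

*Proof.* Let $f=\beta\log H$, call four of the letters $0,1,2,3$, and put
$$w_m=3\,0^m1\,0^m2\,0^m3,\qquad w_m'=3\,0^m2\,0^m1\,0^m3.$$
Fix a large $m_0$. For a set $J$ of integers $m\ge m_0$, let $\varphi=\varphi_J$ interchange $w_m$ and $w_m'$ at every occurrence, for all $m\in J$.

Occurrences overlap only in a letter 3, so $\varphi$ is a well defined involution of $X$. The letter $(\varphi y)_i$ depends only on $y_0\cdots y_{3i}$, and hence $d(\varphi y,\varphi y')\le d(y,y')^{1/3}$. The points $\sigma\varphi y$ and $\varphi\sigma y$ differ in at most two coordinates, so $\varphi$ preserves $R$.

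For tail equivalent points write $\tau_f(y,y')=\sum_{j\ge0}(f(\sigma^jy)-f(\sigma^jy'))$, and define
$$g_J(y)=f(\varphi y)+e(y),\qquad e(y)=\tau_f(\sigma\varphi y,\varphi\sigma y).$$
Telescoping gives $c_{g_J}(y,y')=c_f(\varphi y,\varphi y')$, and likewise for $\tau$.

The function $e$ vanishes unless $y$ begins with $w_m$ or $w_m'$, $m\in J$. In that case the terms of its defining sum can be paired so that the two arguments agree in at least $m+1$ letters, the number increasing by one along the run of zeros. This gives $|e(y)|\lesssim\theta^m$. If $y$ and $y'$ begin with the same such word, the uniform Lipschitz bound for $\Delta_{u,v}$ gives
$$|e(y)-e(y')|\lesssim\theta^m\,d(\varphi\sigma^{3m+3}y,\varphi\sigma^{3m+3}y')\lesssim d(y,y')^{1/3}.$$
The two estimates together show that $g_J$ is Hölder continuous, and that $g_J>0$ if $m_0$ is large.

The measure $\varphi_*\nu_f$ satisfies (2.1) for $g_J$. So $K=e^{g_J/\beta}$ has inverse temperature $\beta$, and $\varphi$ induces an isomorphism $(M_K,\psi_K)\cong(M_H,\psi_H)$.

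It remains to show that $g_J$ and $g_{J'}$ are not cohomologous when $m\in J\setminus J'$. Suppose that they are. Let $z$ consist of fewer than $m_0$ arbitrary letters followed by $111\cdots$, and put
$$y=0^Nw_mz,\qquad y'=0^Nw_m'z.$$
These points are interchanged by $\varphi_J$ and fixed by $\varphi_{J'}$. Hence
$$2\tau_f(y,y')=\tau_{g_{J'}}(y,y')-\tau_{g_J}(y,y'),$$
which tends to zero as $N\to\infty$ by the supposed cohomology. Subtracting for two such points $z$ and $z'$, we get
$$D_f(\xi,\eta;0^m3z,0^m3z')=0,$$
where $\xi=\cdots003\,0^m1\,0^m2$ and $\eta=\cdots003\,0^m2\,0^m1$. Approximating arbitrary points by points of this form shows that $|D_f(\xi,\eta;\cdot,\cdot)|\lesssim\theta^{m+m_0}$ throughout $[0^m3]$. For large $m_0$ this contradicts (R2). $\square$
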